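\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bx}{\boldsymbol\xi}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\dm}{\,dx\,dy}
\newcommand{\cK}{\mathscr K}
\newcommand{\cR}{\mathscr R}
\newcommand{\cB}{\mathscr B}
\newcommand{\cS}{\mathscr S}
\newcommand{\cX}{\mathscr X}
\newcommand{\cI}{\mathcal I}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Krein's question for an individual pair]{A trace class criterion for $f(A)-f(B)$\\ and Krein's question for an individual pair}
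\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be self-adjoint operators with $\sum_js_j(A-B)\log^2(2+j)<\infty$, let $f$ be a compactly supported Lipschitz function, and let $u$ be the Poisson integral of $f'$. We prove that $f(A)-f(B)$ is of trace class if and only if
$$
\iint_{y>0}|\nabla u(z)|\,\big\|(A-z)^{-1}-(B-z)^{-1}\big\|_{\bS_1}\,y\dm<\infty .
$$
Nothing is assumed about the spectra of $A$ and $B$. As a consequence, we describe those pairs in this class for which the Lifshits--Krein trace formula holds for all such $f$. We also show that the criterion is false for general trace class perturbations.
\end{abstract}

\maketitle

\tableofcontents

\section{\bf Introduction}
\label{In}

In this paper we address the following problem. Given self-adjoint operators $A$ and $B$ whose difference is in the trace class $\bS_1$ and given a Lipschitz function $f$, decide whether $f(A)-f(B)\in\bS_1$.

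The problem comes from the trace formula of Lifshits \cite{L} and Krein \cite{Kr},
\begin{equation}
\label{LK}
\trace\big(f(A)-f(B)\big)=\int_\R f'(s)\bx(s)\,ds,
\end{equation}
in which $\bx\in L^1(\R)$ is the spectral shift function of the pair. Krein proved \eqref{LK} for sufficiently smooth $f$ and asked whether a Lipschitz condition is enough. Farforovskaya \cite{F} showed that it is not, because $f(A)-f(B)$ can fail to be of trace class. What remains true is that $f(A)-f(B)$ is always in the weak trace class; see \cite{NP} for rank one perturbations and \cite{CPSZ} for the general case.

Most of the later work concerns the functions that are admissible for {\it all} pairs. Peller \cite{Pe2} found necessary conditions and sufficient conditions in terms of Besov classes, and another sufficient condition is due to Arazy, Barton and Friedman \cite{ABF}. In \cite{Pe3} Peller proved that \eqref{LK} holds for all pairs exactly when $f$ is operator Lipschitz; see also the survey \cite{AP}.

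These results do not tell what happens for a {\it given} pair when $f$ is not operator Lipschitz. For certain special pairs $f(A)-f(B)$ is essentially a Hankel operator, and the answer is given by Peller's trace class criterion \cite{Pe1}. Frank and Pushnitski \cite{FP1}, \cite{FP2} obtained sufficient conditions for Schr\"odinger operators and for Kato smooth perturbations. For the related problem on truncated Toeplitz operators, see \cite{Be} and \cite{LR}. We know of no published necessary and sufficient condition that covers even all finite rank perturbations.

We give such a condition for all perturbations in the ideal $\fS$ of compact operators $K$ with
$$
\|K\|_\fS\df\sum_{j\ge0}s_j(K)\log^2(2+j)<\infty,
$$
where $s_j(K)$ are the singular values. This ideal contains $\bS_p$ for every $p<1$. For $z=x+iy\notin\R$, put
$$
R_A(z)=(A-z)^{-1},\qquad\s(z)=|y|\cdot\|R_A(z)-R_B(z)\|_{\bS_1}.
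$$
If $f$ is a Lipschitz function and $u$ is the Poisson integral of $f'$ in the upper half-plane $\C_+$, put
$$
\cI(f)=\iint_{\C_+}|\nabla u(z)|\,\s(z)\dm .
$$
Our main result is Theorem \ref{main}:

\medskip

{\it If $A-B\in\fS$ and $f$ is a Lipschitz function with compact support, then $f(A)-f(B)\in\bS_1$ if and only if $\cI(f)<\infty$. In this case \eqref{LK} holds.}

\medskip

Thus the admissible functions of a pair are described by a weighted Besov condition, and the weight is read off from the resolvents. The operators may be unbounded and may have spectrum of any type. If they are bounded, the assumption on the support of $f$ is no restriction.

The criterion answers Krein's question for each individual pair with $A-B\in\fS$. Namely, {\it all compactly supported Lipschitz functions are admissible if and only if the area integral
\begin{equation}
\label{area}
\mathcal A(s)=\Big(\iint_{|x-s|<y<1}\|R_A(z)-R_B(z)\|^2_{\bS_1}\dm\Big)^{1/2}
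\end{equation}
is locally integrable on $\R$} (Theorem \ref{all}). For rank one perturbations the criterion involves only the spectral shift function (Theorem \ref{ssf}). It also turns out that Farforovskaya's phenomenon is not exceptional: {\it one and the same Lipschitz function is a counterexample for every bounded pair with $A-B\in\fS$ whose spectral shift function is not integer valued} (Theorem \ref{univ}).

The ideal $\fS$ cannot be replaced with $\bS_1$. We show in \S\,\ref{Cons} that the criterion fails for some pair as soon as the prescribed singular values satisfy $\sum s_j\log(2+j)=\infty$. We do not know whether the exponent $2$ in the definition of $\fS$ can be lowered to $1$.

The sufficiency of the condition $\cI(f)<\infty$ is easy, and the argument is that of \cite{ABF} and \cite{FP1}: one writes $f(A)-f(B)$ as an integral of resolvent differences. The new part is necessity, which says that there is essentially no cancellation in this integral. To prove it, we split the plane into regions in which two operator-valued measures attached to the perturbation have nearly constant density. Each region contributes, approximately, a Hankel operator tensored with a fixed positive operator. An entropy functional controls both the number of regions and their interaction. The splitting is a corona decomposition in the spirit of \cite{DS}; for stopping times of a similar kind with matrix weights, see \cite{Ro}. The device of good and bad points for a random dyadic lattice is taken from \cite{NTV}.

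In \S\,\ref{Rep} we prove sufficiency and a truncation lemma. The entropy is introduced in \S\,\ref{Ent} and the regions are constructed in \S\,\ref{Stop}. The estimate for a single region is obtained in \S\,\ref{Loc}. The main theorem is proved in \S\,\ref{Crit}, and \S\,\ref{Cons} contains its consequences.

\section{\bf An integral representation}
\label{Rep}

Hilbert spaces are separable. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace norm and the Hilbert--Schmidt norm, and $C$, $c$ for positive absolute constants. We always put $z=x+iy$ and
$$
K=B-A,\qquad T(z)=|y|\big(R_A(z)-R_B(z)\big)=|y|R_A(z)KR_B(z).
$$
Thus $\s(z)=\s(\bar z)=\|T(z)\|_1$. By the spectral theorem,
\begin{equation}
\label{pois}
\int_\R|y|\,\|R_A(z)a\|_2^2\,dx=\pi\|a\|_2^2,\qquad a\in\bS_2.
\end{equation}
Factoring a trace class operator into two Hilbert--Schmidt operators, we get
\begin{equation}
\label{line}
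\int_\R|y|\,\|R_A(z)ZR_B(z)\|_1\,dx\le\pi\|Z\|_1,\qquad Z\in\bS_1.
\end{equation}

Until the end of \S\,\ref{Loc} we assume that $K\in\bS_1$, that $f$ is supported in $[-\frac12,\frac12]$, and that $|f'|\le1$. Put
$$
F(z)=-\frac1{\pi^2}\int_\R\frac{f'(t)\,dt}{(t-\bar z)^2}=-\frac2{\pi^2}\int_\R\frac{f(t)\,dt}{(t-\bar z)^3},
\qquad d\mu=|F(z)|\dm .
$$
In $\C_+$ we have $|\partial u(z)|=\frac\pi2|F(\bar z)|$ and $|\bar\partial u(z)|=\frac\pi2|F(z)|$. Hence
\begin{equation}
\label{equiv}
c\,\cI(f)\le\int_\C\s\,d\mu\le C\,\cI(f).
\end{equation}
Let $\Pi$ be the square $\{|x|\le1,\ |y|\le1\}$. Clearly,
\begin{equation}
\label{Fb}
|F(z)|\le\frac1{\pi|y|}\quad\text{everywhere},\qquad|F(z)|\le\frac C{|z|^3}\quad\text{outside }\Pi.
\end{equation}
By \eqref{line}, it follows that
\begin{equation}
\label{out}
\int_{\C\setminus\Pi}\s\,d\mu\le C\|K\|_1\qquad\text{and}\qquad\int_{|y|>\e}\s\,d\mu<\infty,\quad\e>0.
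\end{equation}

The following reproducing formulae are classical.

\begin{lem}
\label{repr}
Let $f_\e$ be the convolution of $f$ with the probability density $\frac2\pi(2\e)^3(s^2+4\e^2)^{-2}$. Then
\begin{gather}
\label{fe}
f_\e(s)=\iint_{|y|>\e}\frac{F(z)|y|}{s-z}\dm,\qquad s\in\R,\\
\label{berg}
|F(\bar\zeta)|=\frac4\pi\,\Big|\iint_{y\im\zeta<0}\frac{F(z)|y|}{(\zeta-z)^3}\dm\Big|,\qquad\zeta\notin\R.
\end{gather}
\end{lem}

\Pf Let $h(\zeta)=\frac1{2\pi i}\int f(t)(t-\zeta)^{-1}dt$. Then $F(z)=\frac2{\pi i}h''(\bar z)$. If $v>0$ and $\pm\im\zeta\ge0$, Cauchy's formula gives
$$
\int_\R\frac{F(x\mp iv)}{\zeta-(x\mp iv)}\,dx=\mp4h''(\zeta\pm2iv)=\pm\frac{d^2}{dv^2}h(\zeta\pm2iv).
$$
Multiply by $v$ and integrate over $v>\e$. For $\zeta=s$ we find that the right-hand side of \eqref{fe} equals $\psi(\e)-\e\psi'(\e)$, where $\psi(v)=h(s+2iv)-h(s-2iv)$ is the Poisson integral of $f$ at $s+2iv$. This is $f_\e(s)$. For $\zeta\notin\R$ and $\e=0$ we get $\pm h(\zeta)=\iint_{y\im\zeta<0}F(z)|y|(\zeta-z)^{-1}\dm$, and two differentiations give \eqref{berg}. \bl

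Put $D=f(A)-f(B)$ and $D_\e=f_\e(A)-f_\e(B)$. Since $|f-f_\e|\le C\e$, we have
\begin{equation}
\label{De}
D_\e=\iint_{|y|>\e}F(z)T(z)\dm\in\bS_1,\qquad\|D-D_\e\|\le C\e.
\end{equation}

\begin{lem}
\label{suff}
If $\cI(f)<\infty$, then $\|D\|_1\le C\,\cI(f)$ and \eqref{LK} holds.
\end{lem}

\Pf By \eqref{equiv} and \eqref{De}, $D_\e\to D$ in $\bS_1$ and $\|D\|_1\le\int\s\,d\mu$. Formula \eqref{LK} is valid for the functions $(s-z)^{-1}$, see \cite{Kr}. By \eqref{Fb}, \eqref{fe} and Fubini's theorem, it is valid for $f_\e$. Finally, $|f_\e'|\le1$ and $f'_\e\to f'$ almost everywhere. \bl

In the proof of necessity we work with $D_\e$ instead of $D$. The next lemma allows us to do so.

\begin{lem}
\label{trunc}
If $K\in\fS$ and $\e$ is a negative integer power of $2$, then
$$
\|D_\e\|_1\le\|D\|_1+C(1+\|K\|_\fS).
$$
\end{lem}

\Pf Consider the subadditive functional $\omega(X)=\inf_Y\big(\|X-Y\|_1+\e\rank Y\big)$. If $\rank Y=n$, then $\sum_{j\ge n}s_j(D_\e)\le\|D_\e-Y\|_1$, while $\sum_{j<n}s_j(D_\e)\le\|D\|_1+C\e n$ by \eqref{De}. Thus $\|D_\e\|_1\le\|D\|_1+C\omega(D_\e)$, and it suffices to estimate $\omega(D_\e)$.

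The part of the integral in \eqref{De} outside $\Pi$ is handled by \eqref{out}. The rest is the sum of the integrals $X_l$ over the layers
$$
\Pi_l=\{z\in\Pi:\ 2^l\e<|y|\le2^{l+1}\e\},\qquad l\ge0,\quad2^l\e<1.
$$
Choose in $\Pi_l$ a $(2^{5l/6}\e)$-net with at most $C2^{-2l/3}\e^{-1}$ points, and let $z'$ be a point of the net nearest to $z$. Let $K_n$ be a best approximation of $K$ of rank at most $n=\lfloor2^{l/3}\rfloor$. Put
$$
Y_l=\iint_{\Pi_l}F(z)|y|R_A(z')K_nR_B(z)\dm .
$$
Then $\e\rank Y_l\le C2^{-l/3}$. We have $R_A(z')-R_A(z)=(z'-z)R_A(z')R_A(z)$ and $\|(z'-z)R_A(z')\|\le2^{-l/6}$. So \eqref{line} and \eqref{Fb} give
$$
\|X_l-Y_l\|_1\le C2^{-l/6}\|K\|_1+C\sum_{j\ge n}s_j(K).
$$
Summing over $l$, we obtain $\omega(D_\e)\le C+C\sum_js_j(K)\log(2+j)$. \bl

\section{\bf The entropy of a perturbation on an interval}
\label{Ent}

From now on $K\in\fS$. In \S\S\,\ref{Ent}--\ref{Crit} intervals are of the form $[p,q)$. Let $E_A$ and $E_B$ be the spectral measures of $A$ and $B$. For an interval $Q$, put
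$$
K_Q=E_A(Q)KE_B(Q),\qquad\nu_Q=\|K_Q\|_1/|Q|.
$$
If $c_Q$ is the center of $Q$, the identity $K=(B-c_Q)-(A-c_Q)$ shows that
\begin{equation}
\label{cap}
\|K_Q\|\le|Q|.
\end{equation}
For $0<\tau\le1$, define
$$
\Phi_\tau(Q)=|Q|\sum_j\log\Big(1+\frac{s_j(K_Q)}{\tau|Q|}\Big),\qquad
H(Q)=\int_0^1\Phi_\tau(Q)\,d\tau=|Q|\sum_j\gamma\Big(\frac{s_j(K_Q)}{|Q|}\Big),
$$
where $\gamma(t)=(1+t)\log(1+t)-t\log t$. We call $H(Q)$ the {\it entropy} of the perturbation on $Q$. It is finite because $K\in\fS$. Note that
\begin{equation}
\label{gam}
\gamma(t)\ge t\quad\text{and}\quad\gamma(t)\ge t\log(1/t),\qquad0<t\le1.
\end{equation}
In particular, $H(Q)\ge\|K_Q\|_1$.

Fix an interval $J$, and let $\cK$ be the closure of the range of $|K_J|$. The polar decomposition gives Hilbert--Schmidt operators $a$ and $b$ on $\cK$, with values in the ranges of $E_A(J)$ and $E_B(J)$, such that $K_J=ab^*$ and $a^*a=b^*b=|K_J|$. For $Q\subset J$, consider the operators on $\cK$
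$$
M_Q=|Q|^{-1}a^*E_A(Q)a,\qquad N_Q=|Q|^{-1}b^*E_B(Q)b,\qquad M=M_J=N_J.
$$
The operator $M$ is injective, $0\le M\le I$ by \eqref{cap}, and $\trace M=\nu_J$. Since $K_Q=\big(E_A(Q)a\big)\big(E_B(Q)b\big)^*$, the operators $|Q|^{-1}K_Q$ and $M_Q^{1/2}N_Q^{1/2}$ have the same singular values. Put
$$
d_J(Q)=\big\|M_Q^{1/2}-M^{1/2}\big\|_2^2+\big\|N_Q^{1/2}-M^{1/2}\big\|_2^2 .
$$
The next lemma says that a change of these densities forces a loss of entropy.

\begin{lem}
\label{drop}
For every finite partition of $J$ into intervals $Q$,
$$
\sum_Q\Phi_\tau(Q)\le\Phi_\tau(J)\qquad\text{and}\qquad\sum_QH(Q)+\frac1{24}\sum_Q|Q|\,d_J(Q)\le H(J).
$$
\end{lem}

\Pf Let $\varphi(t)$ be either $\log(1+t/\tau)$ or $\gamma(t)$. Then $\varphi$ is increasing and concave, $\varphi(0)=0$, and $\varphi(e^t)$ is convex. By Horn's inequality (see \cite{GK}, Ch.~II, \S\,4) and this convexity,
\begin{equation}
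\label{horn}
\sum_j\varphi\Big(\frac{s_j(K_Q)}{|Q|}\Big)\le\sum_j\varphi\Big(\sqrt{s_j(M_Q)s_j(N_Q)}\Big)\le\frac{\trace\varphi(M_Q)+\trace\varphi(N_Q)}2 .
\end{equation}

We now argue as in the proof of Klein's inequality. Put
$$
\beta(p,q)=\varphi(q)+\varphi'(q)(p-q)-\varphi(p)\ge0.
$$
Let $\{e_i\}$ and $\{e_j^Q\}$ be orthonormal bases of eigenvectors of $M$ and $M_Q$, with eigenvalues $q_i\in(0,1]$ and $p_j^Q\ge0$. Since $\sum_Q|Q|M_Q=|J|M$, the linear terms cancel and
\begin{equation}
\label{klein}
|J|\trace\varphi(M)-\sum_Q|Q|\trace\varphi(M_Q)=\sum_Q|Q|\sum_{i,j}\beta(p_j^Q,q_i)\,|(e_j^Q,e_i)|^2 .
\end{equation}
All the series involved converge, because $q\varphi'(q)\le\varphi(q)$. The same identity holds for $N_Q$. Together with \eqref{horn} this proves the first inequality.

For $\varphi=\gamma$ we have $\beta(p,q)=\int_q^p\frac{(p-t)\,dt}{t(1+t)}$. Let $0<q\le1$. If $p\le4$, then $\beta(p,q)\ge\frac15\big(p\log\frac pq-p+q\big)\ge\frac15(\sqrt p-\sqrt q)^2$. If $p\ge4$, integration over $[1,2]$ gives $\beta(p,q)\ge p/12$. In both cases $\beta(p,q)\ge\frac1{12}(\sqrt p-\sqrt q)^2$. Hence the inner sum in \eqref{klein} is at least $\frac1{12}\|M_Q^{1/2}-M^{1/2}\|_2^2$, and the second inequality follows. \bl

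\section{\bf A stopping time construction}
\label{Stop}

Fix a negative integer power $\e$ of $2$, a number $\alpha\in[0,1)$ and an integer $r\ge12$. Put $\delta=2^{-r/4}$. Constants that depend only on $\delta$ are denoted by $C_\delta$. By a {\it dyadic interval} we mean an interval $\alpha+2^{-k}[j,j+1)$ with integers $j$ and $k\ge0$. The three dyadic intervals of length $1$ that make up $[\alpha-2,\alpha+1)$ are called the {\it roots}.

We define a finite family of dyadic intervals, called {\it tops}, by induction. The roots are tops. Let $J$ be a top. Its {\it leaves} are the maximal dyadic intervals $L\subset J$ such that
$$
\text{either }\ |L|=2\e\quad\text{or}\quad d_J(L')>\delta^2\nu_J\ \text{ for one of the two halves $L'$ of $L$}.
$$
The leaves form a finite partition of $J$. Both halves of each leaf of length greater than $2\e$ are declared to be tops. We call them the {\it successors} of $J$ and write $J'\prec J$ if $J'$ is one of them.

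Let $\cR(J)$ be the set of dyadic intervals $Q\subset J$ that contain a leaf of $J$. Every dyadic subinterval of a root of length at least $2\e$ belongs to exactly one of the sets $\cR(J)$. For $Q\in\cR(J)$ we have
\begin{equation}
\label{flat}
d_J(Q)\le\delta^2\nu_J,\qquad\trace M_Q\le4\nu_J,\qquad\trace N_Q\le4\nu_J,\qquad\nu_Q\ge\nu_J/2.
\end{equation}
Indeed, the first inequality follows from the maximality of the leaves. It implies the next two, and also that $\|M_Q^{1/2}N_Q^{1/2}-M\|_1\le3\delta\nu_J$, which gives the last one.

\begin{lem}
\label{pack}
The sum of $H(J)$ over all tops $J$ is at most $C_\delta(1+\|K\|_\fS)$.
\end{lem}

\Pf Apply Lemma \ref{drop} to the partition of a top $J$ into its successors and its leaves of length $2\e$. The halves of a leaf $L$ with $|L|>2\e$ contribute at least $\frac12\delta^2\nu_J|L|$ to $\sum|Q|\,d_J(Q)$. If $|L|=2\e$, then $H(L)\ge\|K_L\|_1\ge\frac12\nu_J|L|$. Hence
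$$
\frac{\delta^2}{48}\|K_J\|_1\le H(J)-\sum_{J'\prec J}H(J').
$$
Summing these inequalities, we find that for every top $J$,
\begin{equation}
\label{carl}
\sum_{\text{tops }J'\subset J}\|K_{J'}\|_1\le48\,\delta^{-2}H(J).
\end{equation}

For $l\ge0$, let $\mathcal J_l$ be the set of tops with $2^l\|K_J\|_1\le H(J)<2^{l+1}\|K_J\|_1$. Every top with $H(J)\ne0$ is in one of these sets. Put $\tau_l=\exp(-2^{l-1})$. Since $\Phi_\tau(J)\le\|K_J\|_1/\tau$, for $J\in\mathcal J_l$ we have $\int_{\tau_l}^1\Phi_\tau(J)\,d\tau\le H(J)/2$, and so $H(J)\le2\int_0^{\tau_l}\Phi_\tau(J)\,d\tau$.

Apply \eqref{carl} to the maximal intervals of $\mathcal J_l$. They are disjoint, so the first inequality of Lemma \ref{drop} yields
$$
\sum_{J\in\mathcal J_l}H(J)\le2^{l+1}\sum_{J\in\mathcal J_l}\|K_J\|_1
\le C_\delta2^l\sum_{J\text{ maximal in }\mathcal J_l}H(J)
\le C_\delta2^l\sum_{\text{roots }J}\int_0^{\tau_l}\Phi_\tau(J)\,d\tau .
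$$
The sum of $2^l$ over those $l$ for which $\tau\le\tau_l$ is at most $4\log(1/\tau)$. It remains to estimate $\int_0^1\Phi_\tau(J)\log(1/\tau)\,d\tau$ for a root $J$. The numbers $t_j=s_j(K_J)$ satisfy $t_j\le\min\{1,s_j(K)\}$, and
$$
\int_0^1\log\Big(1+\frac{t_j}\tau\Big)\log\frac1\tau\,d\tau\le Ct_j\log^2\frac e{t_j}\le Ct_j\log^2(2+j)+C(1+j)^{-3/2}.
$$
For the last step, consider separately the cases $t_j\ge(1+j)^{-2}$ and $t_j<(1+j)^{-2}$. Summation over $j$ completes the proof. \bl

We now pass from intervals to regions in the plane. For a top $J$, put
$$
\cS(J)=\{z:\ x\in J,\ \e<|y|\le|J|\},\qquad\Omega_J=\cS(J)\setminus\bigcup_{J'\prec J}\cS(J').
$$
The sets $\Omega_J$ are disjoint and cover $\Pi\cap\{|y|>\e\}$ up to a null set. Let $Q(z)$ be the dyadic interval $Q$ such that $x\in Q$ and $|Q|/2<|y|\le|Q|$. Then $z\in\Omega_J$ if and only if $Q(z)\in\cR(J)$. For $Q=Q(z)$, the operators $(A-z)E_A(Q)$ and $(B-z)E_B(Q)$ have norms at most $\sqrt2\,|Q|$, whence $\|K_Q\|_1\le4|Q|\s(z)$. By \eqref{flat},
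\begin{equation}
\label{low}
\nu_J\le8\s(z),\qquad z\in\Omega_J.
\end{equation}

A point $z$ with $|y|>\e$ is called {\it bad} if there is a dyadic interval $Q$ such that
$$
x\in Q,\qquad|Q|\ge2^r|y|,\qquad\dist(x,\partial Q)<|y|^{1/4}|Q|^{3/4}.
$$
Otherwise it is called {\it good}. Denote by $\cB$ the set of bad points. For fixed $z$, the set of $\alpha\in[0,1)$ for which $z$ is bad has measure at most $\sum2(2^k|y|)^{1/4}\le C\delta$, the sum being over $k$ with $2^{-k}\ge2^r|y|$. By Fubini's theorem, we can and do choose $\alpha$ so that
\begin{equation}
\label{bad}
\int_\cB\s\,d\mu\le C\delta S_\e,\qquad\text{where}\quad S_\e\df\int_{|y|>\e}\s\,d\mu<\infty.
\end{equation}

\section{\bf Local approximation by Hankel operators}
\label{Loc}

For a top $J$, put
$$
T_J(z)=E_A(J)T(z)E_B(J),\qquad G_J=\iint_{\cS(J)\setminus\cB}F(z)T_J(z)\dm .
$$
The purpose of this section is to prove the following estimates.

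\begin{thm}
\label{step}
For every top $J$,
\begin{gather}
\label{up}
\int_{\Omega_J\setminus\cB}\|T_J\|_1\,d\mu\le C\nu_J\mu(\Omega_J)+C_\delta H(J),\\
\label{down}
\|G_J\|_1\ge\sum_{J'\prec J}\|G_{J'}\|_1+(c-C\delta)\nu_J\mu(\Omega_J)-C\nu_J\mu(\Omega_J\cap\cB)-C_\delta H(J).
\end{gather}
\end{thm}

We fix $J$, write $\nu=\nu_J$, and use the objects $\cK$, $a$, $b$, $M$, $M_Q$, $N_Q$ attached to $J$ in \S\,\ref{Ent}. Thus $T_J(z)=|y|\big(R_A(z)a\big)\big(R_B(\bar z)b\big)^*$. Every estimate below for $R_A(z)a$ has an analogue for $R_B(\bar z)b$ with the same proof.

Let $Q$ be an element of $\cR(J)$ or a successor of $J$, and let $z$ be a good point with $x\in Q$. Then
\begin{equation}
\label{tail}
|y|\,\|R_A(z)E_A(J\setminus Q)a\|_2^2\le C_\delta\,\nu\big(|y|/|Q|\big)^{1/2},
\end{equation}
and $C_\delta$ can be replaced with an absolute constant if $|Q|\ge2^r|y|$. Indeed, $J\setminus Q$ is the union of the sets $P^+\setminus P$, where $P$ runs over the dyadic intervals with $Q\subset P\subsetneq J$ and $P^+$ is the parent of $P$. By \eqref{flat}, $\|E_A(P^+)a\|_2^2\le8\nu|P|$. The distance from $z$ to $\R\setminus P$ is at least $|y|^{1/4}|P|^{3/4}$ if $|P|\ge2^r|y|$. Otherwise it is at least $|y|\ge\delta^3|y|^{1/4}|P|^{3/4}$. Summing a geometric series, we get \eqref{tail}.

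\begin{lem}
\label{local}
We have
$$
\sum_{J'\prec J}\int_{\cS(J')\setminus\cB}\|T_J-T_{J'}\|_1\,d\mu\le C_\delta\|K_J\|_1 .
$$
If $J$ is a root, then also $\int_{\cS(J)\setminus\cB}\|T-T_J\|_1\,d\mu\le C_\delta\|K\|_1$.
\end{lem}

\Pf Write $a=a_0+a_1$ and $b=b_0+b_1$ with $a_0=E_A(J')a$ and $b_0=E_B(J')b$. Then
$$
T_J(z)-T_{J'}(z)=|y|R_A(z)(a_0b_1^*+a_1b_0^*+a_1b_1^*)R_B(z).
$$
We apply \eqref{tail} to $a_1$ and $b_1$. To $a_0$ and $b_0$ we apply \eqref{pois}, noting that $\|a_0\|_2^2,\|b_0\|_2^2\le8\nu|J'|$. By the Cauchy--Schwarz inequality, for fixed $y$ with $|y|\le|J'|$ the integral of $\|T_J-T_{J'}\|_1$ over the good points with $x\in J'$ is at most $C_\delta\nu|J'|(|y|/|J'|)^{1/4}$. By \eqref{Fb}, it remains to integrate against $dy/|y|$ and to sum over $J'$.

For the second assertion, factor $K=ab^*$ with $\|a\|_2^2=\|b\|_2^2=\|K\|_1$. For good $z\in\cS(J)$ we have $|y|\,\|R_A(z)E_A(\R\setminus J)a\|_2^2\le C_\delta\|K\|_1|y|^{1/2}$, and the same argument applies. \bl

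For $\varphi\in L^2(\R)$, denote by $[\varphi]$ the operator on $L^2(\R)$ with kernel $\varphi(s)\varphi(t)$. Put $k_z(s)=(s-z)^{-1}$, so that $|y|\,\|[k_z]\|_1=\pi$, and consider the operator
$$
\Gamma=\iint_{\Omega_J}F(z)|y|\,[k_z]\dm .
$$
It is the sum of two Hankel operators. The next lemma is a local form of the necessity part of the criterion in \cite{Pe1}.

\begin{lem}
\label{hank}
$\mu(\Omega_J)\le C\|\Gamma\|_1+C|J|$.
\end{lem}

\Pf For $\zeta\notin\R$, let $g(\zeta)$ be the integral in \eqref{berg} restricted to $z\in\Omega_J$. The integral $\int k_z(s)(s-\zeta)^{-2}ds$ vanishes if $z$ and $\zeta$ lie in the same half-plane and equals $\pm2\pi i(\zeta-z)^{-2}$ otherwise. Hence $g'(\zeta)$ is a constant multiple of $\iint\Gamma(s,t)(s-\zeta)^{-2}(t-\zeta)^{-2}ds\,dt$, where $\Gamma(s,t)$ is the kernel of $\Gamma$. By the Plancherel theorem,
$$
\iint_\C\Big|\int_\R\frac{\varphi(s)\,ds}{(s-z)^2}\Big|^2|y|\dm\le C\|\varphi\|^2_{L^2}.
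$$
Using the Schmidt expansion of $\Gamma$, we get $\iint|g'(z)|\,|y|\dm\le C\|\Gamma\|_1$. Since $g$ vanishes at infinity, integration along vertical rays gives $\iint|g|\dm\le C\|\Gamma\|_1$.

Put $\Omega^+=\Omega_J\cap\C_+$; the lower half-plane is treated in the same way. By \eqref{berg} and \eqref{Fb},
$$
|F(w)|\le C|g(\bar w)|+C\iint_{\C_+\setminus\Omega^+}\frac{dx\,dy}{|z-\bar w|^3},\qquad w\in\Omega^+.
$$
For $E\subset\C_+$, let $p(E)$ be the integral of the symmetric kernel $|z-\bar w|^{-3}$ over $w\in E$ and $z\in\C_+\setminus E$. We have to show that $p(\Omega^+)\le C|J|$. If $E$ is a square $Q\times(0,|Q|]$, the integral in $z$ is at most $C\big(\im w+\dist(\re w,\partial Q)\big)^{-1}$, and so $p(E)\le C|Q|$. The set $\Omega^+$ is the square over $J$ with the squares over the halves of all leaves removed. Hence $p(\Omega^+)$ does not exceed the sum of $p$ over these squares, which is at most $C|J|$. \bl

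The last lemma shows that little of $G_{J'}$ is carried by a subspace of given dimension.

\begin{lem}
\label{fan}
Let $J'$ be a top, let $P$ be an orthogonal projection of rank $n$, and let $0<\tau<1$. Then
$$
\|PG_{J'}\|_1+\|G_{J'}P\|_1\le C\|K_{J'}\|_1\log(1/\tau)+Cn\tau|J'|.
$$
\end{lem}

\Pf By \eqref{line} and \eqref{Fb}, the part of $G_{J'}$ that comes from $|y|>\tau^2|J'|$ has trace norm at most $4\|K_{J'}\|_1\log(1/\tau)$. The remaining part equals $E_A(J')\big(g(A)-g(B)\big)E_B(J')$, where $g(s)$ is the integral of $F(z)|y|(s-z)^{-1}$ over a set of area at most $2\tau^2|J'|^2$. By \eqref{Fb}, $|g|\le C\tau|J'|$. So this part has operator norm at most $C\tau|J'|$. \bl

{\bf Proof of Theorem \ref{step}.} We may assume that $\nu>0$, since otherwise all terms vanish.

\medskip

{\it Step 1. Regular points.} We call a good point $z\in\Omega_J$ {\it regular} if $Q(z)$ is contained in a dyadic interval $\widehat Q(z)\subset J$ of length $2^r|Q(z)|$, and all leaves in $\widehat Q(z)$ have length at most $2^{-r}|Q(z)|$. Note that $\widehat Q(z)\in\cR(J)$, so it is a union of leaves. Let $\Omega^0$ be the set of regular points and let $\Omega^1$ be the set of the remaining good points of $\Omega_J$.

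If $z\in\Omega^1$, then either $|Q(z)|>2^{-r}|J|$, or $\widehat Q(z)$ contains a leaf $L$ with $|\widehat Q(z)|<4^r|L|$. The total length of the corresponding intervals $Q(z)$ is at most $(r+2r4^r)|J|$. By \eqref{Fb}, $\mu\{z:Q(z)=Q\}\le|Q|$. Next, \eqref{flat} and \eqref{tail} with $Q=Q(z)$ show that $\|T_J(z)\|_1\le C_\delta\nu$ at all good points of $\Omega_J$. Thus
\begin{equation}
\label{irr}
\mu(\Omega^1)\le C_\delta|J|,\qquad\int_{\Omega^1}\|T_J\|_1\,d\mu\le C_\delta\|K_J\|_1 .
\end{equation}

Let $\cX\subset L^2(\R)$ be the span of the characteristic functions $\chi_L$ of the leaves. For $z\in\Omega^0$, define $\rho_z\in\cX$ by
$$
\rho_z=\sum_{L\subset\widehat Q(z)}k_z(c_L)\chi_L .
$$
For $s\in L\subset\widehat Q(z)$ we have $|s-c_L|\le2^{-r}|y|$. Hence $|k_z-\rho_z|\le2^{-r}\min\{|k_z|,|\rho_z|\}$ on $\widehat Q(z)$. Also, $\dist(x,\partial\widehat Q(z))\ge\delta^{-3}|y|$, because $z$ is good. Therefore
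\begin{equation}
\label{rho}
|y|\,\|\rho_z\|^2_{L^2}\le C,\qquad|y|\,\|k_z-\rho_z\|^2_{L^2}\le C\delta^2 .
\end{equation}
By \eqref{flat}, $\|\rho_z(A)a\|_2^2\le4\nu\|\rho_z\|^2_{L^2}$. Using \eqref{tail} with $Q=\widehat Q(z)$, we obtain
\begin{equation}
\label{rhoA}
|y|\,\|R_A(z)a-\rho_z(A)a\|_2^2\le C\delta^2\nu .
\end{equation}

\medskip

{\it Step 2. The model.} Define $\tau$ by $\log(1/\tau)=\delta^{-2}H(J)/\|K_J\|_1$. Let $\cK_0$ be the spectral subspace of $M$ that corresponds to $[\tau,1]$, and let $M_0$ be equal to $M$ on $\cK_0$ and to $0$ on its orthogonal complement. By \eqref{gam},
\begin{equation}
\label{cut}
\trace(M-M_0)\le\frac{\trace\gamma(M)}{\log(1/\tau)}=\delta^2\nu,\qquad\dim\cK_0\le\frac\nu\tau .
\end{equation}
Together with \eqref{flat} this gives $\|M_L^{1/2}-M_0^{1/2}\|_2\le2\delta\nu^{1/2}$ for every leaf $L$.

By the polar decomposition, $E_A(L)a=|L|^{1/2}V_LM_L^{1/2}$, where $V_L$ is a partial isometry from $\cK$ into the range of $E_A(L)$. We may assume that $V_L$ is an isometry. Indeed, we can add to both $A$ and $B$, as a direct summand, multiplication by the variable on $L^2(\R)$. This changes none of the quantities being estimated and leaves room to extend $V_L$. The formula
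$$
V(\chi_L\otimes e)=|L|^{1/2}V_Le
$$
then defines an isometry $V$ on $\cX\otimes\cK$. In the same way $B$ and $b$ produce isometries $W_L$ and $W$.

For $\varphi\in\cX$, denote by $\varphi\otimes M_0^{1/2}$ the operator $e\mapsto\varphi\otimes M_0^{1/2}e$. For $z\in\Omega^0$,
$$
\big\|\rho_z(A)a-V(\rho_z\otimes M_0^{1/2})\big\|_2^2=\sum_L|\rho_z(c_L)|^2|L|\,\big\|M_L^{1/2}-M_0^{1/2}\big\|_2^2\le4\delta^2\nu\|\rho_z\|^2_{L^2}.
$$
By \eqref{rho} and \eqref{rhoA}, it follows that $|y|\,\|R_A(z)a-V(\rho_z\otimes M_0^{1/2})\|_2^2\le C\delta^2\nu$. Likewise, $|y|\,\|R_B(\bar z)b-W(\bar\rho_z\otimes M_0^{1/2})\|_2^2\le C\delta^2\nu$. Multiplying, we get
\begin{equation}
\label{model}
\big\|T_J(z)-V\big(|y|\,[\rho_z]\otimes M_0\big)W^*\big\|_1\le C\delta\nu,\qquad z\in\Omega^0.
\end{equation}
In particular, $\|T_J\|_1\le C\nu$ on $\Omega^0$. In view of \eqref{irr}, this proves \eqref{up}.

Now put
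$$
X=\iint_{\Omega^0}F(z)|y|\,[\rho_z]\dm,\qquad Y=V(X\otimes M_0)W^*,\qquad Z=\sum_{J'\prec J}G_{J'} .
$$
By Lemma \ref{local}, \eqref{irr} and \eqref{model},
\begin{equation}
\label{GYZ}
\|G_J-Y-Z\|_1\le C\delta\nu\mu(\Omega_J)+C_\delta\|K_J\|_1 .
\end{equation}
By \eqref{rho} and \eqref{irr}, $\|X-\Gamma\|_1\le C\delta\mu(\Omega_J)+\pi\mu(\Omega_J\cap\cB)+C_\delta|J|$. Since $\|Y\|_1=\|X\|_1\trace M_0\ge\frac12\nu\|X\|_1$, Lemma \ref{hank} gives
\begin{equation}
\label{Y}
\|Y\|_1\ge(c-C\delta)\nu\mu(\Omega_J)-C\nu\mu(\Omega_J\cap\cB)-C_\delta\|K_J\|_1 .
\end{equation}

\medskip

{\it Step 3. Separation of $Y$ and $Z$.} The successors are disjoint and $G_{J'}=E_A(J')G_{J'}E_B(J')$. Hence $\|Z\|_1=\sum_{J'\prec J}\|G_{J'}\|_1$.

Let $P$ and $P'$ be the orthogonal projections onto $V(\cX\otimes\cK_0)$ and $W(\cX\otimes\cK_0)$. Then $Y=PYP'$, and so
\begin{align*}
\|Y+Z\|_1&\ge\|P(Y+Z)P'\|_1+\|(I-P)(Y+Z)(I-P')\|_1\\
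&\ge\|Y\|_1+\|Z\|_1-2\|PZ\|_1-\|ZP'\|_1 .
\end{align*}
The projection $P$ is the sum of the projections $P_L\le E_A(L)$ onto $V_L\cK_0$. If $J'$ is a half of the leaf $L$, then $PG_{J'}=P_LG_{J'}$, and $\rank P_L\le\nu/\tau$ by \eqref{cut}. The same is true of $P'$ on the right. Since $\sum_{J'\prec J}\|K_{J'}\|_1\le\|K_J\|_1$, Lemma \ref{fan} and the choice of $\tau$ give
$$
\|PZ\|_1+\|ZP'\|_1\le C\|K_J\|_1\log(1/\tau)+C\nu|J|\le C_\delta H(J).
$$
Combining this with \eqref{GYZ} and \eqref{Y}, we obtain \eqref{down}. \bl

\section{\bf The trace class criterion}
\label{Crit}

We are now ready to prove the main result.

\begin{thm}
\label{main}
Let $A$ and $B$ be self-adjoint operators such that $A-B\in\fS$. Let $f$ be a Lipschitz function supported in an interval of length $\ell$. Then $f(A)-f(B)\in\bS_1$ if and only if $\cI(f)<\infty$. Moreover,
$$
c\,\|f(A)-f(B)\|_1\le\cI(f)\le C\,\|f(A)-f(B)\|_1+C\,\|f'\|_{L^\infty}\big(\ell+\|A-B\|_\fS\big).
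$$
If these quantities are finite, then trace formula \eqref{LK} holds.
\end{thm}

\Pf The statement is invariant under affine changes of the variable and under multiplication of $f$ by a constant. So we may assume that $\ell=1$, that $f$ is supported in $[-\frac12,\frac12]$, and that $\|f'\|_{L^\infty}=1$. The left inequality and the trace formula are contained in Lemma \ref{suff}.

To prove the right inequality, perform the construction of \S\,\ref{Stop} and put
$$
\Sigma=\sum_{\text{tops }J}\nu_J\mu(\Omega_J),\qquad\Lambda=1+\|K\|_\fS .
$$
By Lemma \ref{pack}, $\sum_J\|K_J\|_1\le\sum_JH(J)\le C_\delta\Lambda$.

Let $z$ be a good point of $\Omega_J$, and let $J=J_n\prec\dots\prec J_0$, where $J_0$ is a root. Then
$$
\s(z)\le\|T(z)-T_{J_0}(z)\|_1+\sum_{i<n}\|T_{J_i}(z)-T_{J_{i+1}}(z)\|_1+\|T_J(z)\|_1 .
$$
We integrate this inequality over all such points, using Lemma \ref{local} and \eqref{up}. The remaining points are covered by \eqref{out} and \eqref{bad}. The result is
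\begin{equation}
\label{one}
S_\e\le C\Sigma+C\delta S_\e+C_\delta\Lambda .
\end{equation}

On the other hand, by \eqref{out}, \eqref{De}, \eqref{bad} and Lemma \ref{local},
$$
\Big\|D_\e-\sum_{\text{roots }J}G_J\Big\|_1\le C\delta S_\e+C_\delta\Lambda .
$$
The roots are disjoint, so the trace norms of these three operators $G_J$ add up. Sum \eqref{down} over all tops. The terms $\|G_J\|_1$ telescope, and $\sum_J\nu_J\mu(\Omega_J\cap\cB)\le C\delta S_\e$ by \eqref{low} and \eqref{bad}. Hence
\begin{equation}
\label{two}
(c-C\delta)\Sigma\le\|D_\e\|_1+C\delta S_\e+C_\delta\Lambda .
\end{equation}

The constants $c$ and $C$ in \eqref{one} and \eqref{two} are absolute, and $S_\e$ is finite. We now take $r$ to be a sufficiently large absolute constant, so that $\delta$ is small. Then \eqref{one} and \eqref{two} yield $S_\e\le C\|D_\e\|_1+C\Lambda$. By Lemma \ref{trunc}, $S_\e\le C\|D\|_1+C\Lambda$. It remains to let $\e\to0$ and to use \eqref{equiv}. \bl

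\section{\bf Krein's question for an individual pair}
\label{Cons}

\begin{thm}
\label{all}
Let $A-B\in\fS$. The following are equivalent:

{\rm(i)} $f(A)-f(B)\in\bS_1$ for every compactly supported Lipschitz function $f$;

{\rm(ii)} the function $\mathcal A$ defined by \eqref{area} is locally integrable.

\noindent
In this case \eqref{LK} holds for all such $f$. If $A$ and $B$ are bounded, the words ``compactly supported'' can be omitted.
\end{thm}

\Pf For a bounded interval $\Delta$, denote by $\Delta'$ its $2$-neighborhood and put $E=\Delta'\times(0,1]$.

Suppose that (ii) holds and $f$ is supported in $\Delta$. As in \eqref{out}, the part of $\cI(f)$ outside $E$ is finite. Since $f'$ is bounded, $y|\nabla u|^2\dm$ is a Carleson measure. We use the duality inequality for tent spaces (\cite{CMS}, Theorem~1): if $|\varphi|^2y^{-1}\dm$ is a Carleson measure, then
$$
\iint_{\C_+}|\varphi\psi|\,\frac{dx\,dy}y\le C(\varphi)\int_\R\Big(\iint_{|x-s|<y}|\psi|^2\,\frac{dx\,dy}{y^2}\Big)^{1/2}ds .
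$$
Taking $\varphi=y|\nabla u|$ and $\psi=\s\chi_E$, we see that $\cI(f)<\infty$. So (i) and \eqref{LK} follow from Theorem \ref{main}.

Suppose that (i) holds, and fix $\Delta$. For $g\in L^\infty(\Delta')$, put
$$
p(g)=\iint_E\Big|\int_\R\frac{g(s)\,ds}{(s-z)^2}\Big|\,\s(z)\dm .
$$
We can write $g=f'+g_0$, where $f$ is Lipschitz, $g_0$ is smooth, and both have compact support. The inner integral for $g_0$ is bounded, so $p(g)<\infty$ by \eqref{line} and Theorem \ref{main}. By the uniform boundedness principle, $p(g)\le\kappa\|g\|_{L^\infty}$ for some $\kappa$.

Divide each strip $2^{-k-1}<y\le2^{-k}$, $k\ge0$, into squares $q$ with side $2^{-k-4}$. For $q\subset E$, put $\psi_q(s)=\iint_q\s(z)(s-z)^{-2}\dm$. By duality, every finite sum $\sum\pm\psi_q$ has norm at most $\kappa$ in $L^1(\Delta')$. By Khintchine's inequality, $\big(\sum_q|\psi_q|^2\big)^{1/2}\in L^1(\Delta')$.

For $z,w\in q$ and real $s$, the function $\theta(s)=(s-w)/(s-z)$ satisfies $|\theta-1|\le1/5$. Hence the argument of $(s-z)^{-2}$ varies by less than $1/2$ on $q$. Moreover, $T(z)=(y/\im w)\,\theta(A)T(w)\theta(B)$, and so $\s(z)\le C\s(w)$. It follows that $|\psi_q(s)|\ge c\sup_q\s$ whenever $q$ meets the cone $|x-s|<y$. Thus $\mathcal A^2\le C\sum_q|\psi_q|^2$ on $\Delta$, which proves (ii). \bl

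Denote by $\bx(z)$ the Poisson integral of the spectral shift function.

\begin{thm}
\label{ssf}
Let $A-B\in\fS$ and let $f$ be a compactly supported Lipschitz function. If $f(A)-f(B)\in\bS_1$, then
\begin{equation}
\label{sin}
\iint_{\C_+}|\nabla u(z)|\,|\sin\pi\bx(z)|\dm<\infty .
\end{equation}
If $\rank(A-B)=1$, the converse is also true.
\end{thm}

\Pf By Theorem \ref{main}, it suffices to show that $|\sin\pi\bx(z)|\le\s(z)$ in $\C_+$, with equality for rank one perturbations. The operators $U_A=I+2iyR_A(z)$ and $U_B=I+2iyR_B(z)$ are unitary. The unitary operator $U=U_B^{-1}U_A=I+2iyR_B(\bar z)KR_A(z)$ satisfies $\|U-I\|_1=2\s(z)$. Krein's formula for the perturbation determinant (see \cite{Kr} and \cite{Y}, Ch.~8) says that
$$
\det\big(I-KR_B(z)\big)=\det\big(I+KR_A(z)\big)^{-1}=\exp\int_\R\frac{\bx(s)\,ds}{s-z},\qquad z\notin\R.
$$
Since $\big(I+KR_A(z)\big)\big(I-KR_B(\bar z)\big)=I+2iyKR_A(z)R_B(\bar z)$, we get $\det U=e^{-2\pi i\bx(z)}$. If $\lambda_j$ are the eigenvalues of $U$ different from $1$, then
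$$
2|\sin\pi\bx(z)|=\Big|\prod_j\lambda_j-1\Big|\le\sum_j|\lambda_j-1|=2\s(z).
$$
For a rank one perturbation there is only one such eigenvalue, and equality holds. \bl

\begin{thm}
\label{univ}
There is a real Lipschitz function $f_0$ on $\R$ with the following property. If $A$ and $B$ are bounded self-adjoint operators, $A-B\in\fS$, and $\bx(s)\notin\mathbb Z$ on a set of positive measure, then $f_0(A)-f_0(B)\notin\bS_1$.
\end{thm}

\Pf Rudin \cite{Ru} constructed a bounded analytic function $\varphi$ in the unit disk such that $\int_0^1|\varphi'(te^{ix})|\,dt=\infty$ for almost all $x$. Define $f_0$ by $f_0'(s)=\re\varphi(e^{is})$.

Let $\Delta$ be a bounded open interval that contains the spectra of $A$ and $B$; then $\bx=0$ outside $\Delta$. Let $f$ be a compactly supported Lipschitz function that coincides with $f_0$ on $\Delta$. The bounded harmonic function $u(z)-\re\varphi(e^{iz})$ has zero boundary values on $\Delta$, and so it extends harmonically across $\Delta$. Hence $\int_0^1|\nabla u(x+iy)|\,dy=\infty$ for almost all $x\in\Delta$. By Fatou's theorem, $|\sin\pi\bx(x+iy)|$ has a positive limit as $y\to0$ for $x$ in a subset of $\Delta$ of positive measure. Thus \eqref{sin} fails. \bl

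We conclude with the example promised in the introduction.

\begin{thm}
\label{example}
Let $A=0$ and let $B$ be a nonnegative trace class operator with $\sum_js_j(B)\log(2+j)=\infty$. Then there is a compactly supported Lipschitz function $f$ such that $f(A)-f(B)\in\bS_1$ but $\cI(f)=\infty$.
\end{thm}

\Pf Take $f$ with $f(s)=|s|$ for $|s|\le\|B\|$. Then $f(A)-f(B)=-B\in\bS_1$. Since $f'$ has a jump at $0$, there is $\rho>0$ such that $|\nabla u(z)|\ge c/|z|$ for $|z|<\rho$. Put $s_j=s_j(B)$. In the cone $|x|<y$,
$$
\s(z)=\sum_j\frac{y\,s_j}{|z|\,|z-s_j|}\ge\frac c{|z|}\sum_{s_j\le|z|}s_j .
$$
Therefore $\cI(f)\ge c\sum_{s_j<\rho}s_j\log(\rho/s_j)$. This series diverges, because $s_j\le\|B\|_1/(1+j)$. \bl

\begin{thebibliography}{CPSZ}

\bibitem[AP]{AP} A.B. Aleksandrov and V.V. Peller, {\it Operator Lipschitz functions}, Russian Math. Surveys {\bf71} (2016), 605--702.

\bibitem[ABF]{ABF} J. Arazy, T.J. Barton and Y. Friedman, {\it Operator differentiable functions}, Integral Equations Operator Theory {\bf13} (1990), 461--487.

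\bibitem[Be]{Be} R.V. Bessonov, {\it Fredholmness and compactness of truncated Toeplitz and Hankel operators}, arXiv:1407.3466.

\bibitem[CPSZ]{CPSZ} M. Caspers, D. Potapov, F. Sukochev and D. Zanin, {\it Weak type commutator and Lipschitz estimates: resolution of the Nazarov--Peller conjecture}, Amer. J. Math. {\bf141} (2019), 593--610.

\bibitem[CMS]{CMS} R.R. Coifman, Y. Meyer and E.M. Stein, {\it Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. {\bf62} (1985), 304--335.

\bibitem[DS]{DS} G. David and S. Semmes, {\it Singular integrals and rectifiable sets in $\R^n$}, Ast\'erisque {\bf193} (1991).

\bibitem[F]{F} Yu.B. Farforovskaya, {\it An example of a Lipschitzian function of selfadjoint operators that yields a nonnuclear increase under a nuclear perturbation}, Zap. Nauchn. Sem. LOMI {\bf30} (1972), 146--153.

\bibitem[FP1]{FP1} R.L. Frank and A. Pushnitski, {\it Trace class conditions for functions of Schr\"odinger operators}, arXiv:1402.0763.

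\bibitem[FP2]{FP2} R.L. Frank and A. Pushnitski, {\it Kato smoothness and functions of perturbed self-adjoint operators}, arXiv:1901.04731.

\bibitem[GK]{GK} I.C. Gohberg and M.G. Krein, {\it Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., Providence, 1969.

\bibitem[Kr]{Kr} M.G. Krein, {\it On a trace formula in perturbation theory}, Mat. Sbornik {\bf33} (1953), 597--626.

\bibitem[L]{L} I.M. Lifshits, {\it On a problem in perturbation theory connected with quantum statistics}, Uspekhi Mat. Nauk {\bf7} (1952), 171--180.

\bibitem[LR]{LR} P. Lopatto and R. Rochberg, {\it Schatten-class truncated Toeplitz operators}, arXiv:1410.1906.

\bibitem[NP]{NP} F. Nazarov and V. Peller, {\it Lipschitz functions of perturbed operators}, arXiv:0905.4855.

\bibitem[NTV]{NTV} F. Nazarov, S. Treil and A. Volberg, {\it The $Tb$-theorem on non-homogeneous spaces}, Acta Math. {\bf190} (2003), 151--239.

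\bibitem[Pe1]{Pe1} V.V. Peller, {\it Hankel operators of class $\mathfrak S_p$ and their applications}, Mat. Sbornik {\bf113} (1980), 538--581.

\bibitem[Pe2]{Pe2} V.V. Peller, {\it Hankel operators in the theory of perturbations of unitary and self-adjoint operators}, Funktsional. Anal. i Prilozhen. {\bf19}:2 (1985), 37--51.

\bibitem[Pe3]{Pe3} V.V. Peller, {\it The Lifshits--Krein trace formula and operator Lipschitz functions}, arXiv:1601.00490.

\bibitem[Ro]{Ro} A. Ros\'en, {\it A local $Tb$ theorem for matrix weighted paraproducts}, arXiv:1411.3376.

\bibitem[Ru]{Ru} W. Rudin, {\it The radial variation of analytic functions}, Duke Math. J. {\bf22} (1955), 235--242.

\bibitem[Y]{Y} D.R. Yafaev, {\it Mathematical scattering theory. General theory}, Amer. Math. Soc., Providence, 1992.

\end{thebibliography}

\end{document}
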